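# Adaptive Fully Dynamic $k$-Center Clustering with One Swap per Update and Near-Optimal Worst-Case Time

Claude

*Autonomous unpublished manuscript*

## Abstract

How many centers must a *fast* dynamic clustering algorithm change when a point is inserted or deleted? For the $k$-center problem, one swap per update is necessary. Forster and Skarlatos [SODA '25] showed that it suffices for a $50$-approximation, but the best known implementation of their algorithm takes $O(n\log n)$ time per update. Grilnberger and Skarlatos [arXiv '26] obtained $\tilde O(k)$ worst-case update time against an adaptive adversary. Their analysis, however, allows a large constant number of swaps and gives ratio $108$.

We show that optimal recourse and near-optimal update time can be achieved together. Our algorithm maintains a $48$-approximation with **at most one swap per update**, and it handles each update in $O(k\log^2 n)$ time with high probability. The ratio and the recourse hold on every execution, the adversary may see all past random choices, and no bound depends on the aspect ratio. The same method gives a deterministic $40$-approximation with one swap and $O(n\log k)$ worst-case time per update.

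## 1 Introduction

In the $k$-center problem we are given a set $P$ of points in a metric space. We must choose at most $k$ of them as *centers*, minimizing the largest distance from a point to its nearest center. Statically, ratio $2$ is achievable [Gon85, HS86] and any smaller ratio is NP-hard [HN79]. In the *fully dynamic* setting, an adversary inserts and deletes points, and a solution is required after every update.

**Adaptive adversaries and worst-case bounds.** Our adversary chooses each update after seeing the entire state of the algorithm, including the random bits drawn so far. All our bounds apply to individual updates, without amortization.

**The three measures.** An algorithm is judged by its *approximation ratio*, its *update time*, and its *recourse*, which is the number of centers swapped per update. The last two have known limits. Recourse $1$ is necessary, because the adversary can keep inserting and deleting a remote point. Update time $\Omega(k)$ is necessary for any bounded ratio [BEF+23].

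### 1.1 Related Work

Lattanzi and Vassilvitskii [LV17] initiated the study of clustering with low recourse. For fully dynamic $k$-center, Łącki, Haeupler, Grunau, Rozhoň, and Jayaram [ŁHG+24] gave a deterministic $24$-approximation with recourse $2$. They asked whether recourse $1$ is possible, and whether the update time can be made polynomial in $k$ and logarithmic factors.

Forster and Skarlatos [FS25] answered the first question with a $50$-approximation. Bhattacharya, Costa, Farokhnejad, Lattanzi, and Parotsidis [BCF+25] addressed the second with expected amortized bounds against an oblivious adversary. Grilnberger and Skarlatos then sped up [FS25] to $O(n\log n)$ time per update and proved the result closest to ours.

**Theorem 1.1 ([GS26a]).** *Against an adaptive adversary, an $O(1)$-approximate $k$-center solution can be maintained with high probability, using $\tilde O(k)$ worst-case update time and $O(1)$ worst-case recourse.*

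Both [BCF+25] and [GS26a] maintain a sparsifier of $\tilde O(k)$ points and pass each change of it to a slower algorithm. Every such change may cost a swap. In [GS26a], the synchronization step makes more than a thousand changes per update, and the composition gives ratio $8+2\cdot 50=108$. This leaves the following question.

> **Can a constant-factor approximation be maintained with a single swap and $\tilde O(k)$ time per update?**

Two recent papers treat neighboring problems. For insertions only, [GS26b] improves the ratio achievable with recourse $1$. For $k$-median and $k$-means, Fan [Fan26] obtains $\tilde O(k)$ worst-case time with recourse polylogarithmic in the aspect ratio.

### 1.2 Our Contributions

We answer the question positively. Throughout, $n$ is an upper bound on $|P|$ and $R^*$ is the current optimal cost.

Our first ingredient is a dynamic partition of $P$ that carries a certificate of its own quality.

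**Theorem 1.2.** *There is a randomized fully dynamic algorithm against an adaptive adversary that maintains a number $\delta\ge0$ and*

- *a partition of $P$ into $O((k+\log n)\log n)$ parts of diameter at most $\delta$;*
- *if $\delta>0$, at least $50k$ points of $P$ with pairwise distances at least $\delta/2$.*

*In particular, $\delta\le4R^*$ always holds. Each update takes $O((k+\log n)\log n)$ time with high probability.*

Our second ingredient is a deterministic algorithm that maintains centers on top of such a partition. Run on the partition into single points, it already improves the ratio of [FS25].

**Theorem 1.3.** *There is a deterministic fully dynamic algorithm that maintains a $40$-approximate $k$-center solution with worst-case recourse $1$ and worst-case update time $O(n\log k)$.*

Together, the two ingredients give our main result.

**Theorem 1.4.** *There is a randomized fully dynamic algorithm against an adaptive adversary that maintains a set $S\subseteq P$ of at most $k$ centers such that:*

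- *$S$ is always a $48$-approximate solution.*
- *The recourse of every update is at most $1$.*
- *Each update takes $O((k+\log n)\log n\log k)\subseteq O(k\log^2 n)$ time with high probability.*

| Reference | Ratio | Update time | Recourse | Adversary |
|---|---|---|---|---|
| [BEF+23] | $2+\varepsilon$ | $\tilde O(k)$ amortized | up to $k$ | oblivious |
| [BCF+25] | $20$ | $\tilde O(k)$ amortized | $O(1)$ amortized | oblivious |
| [ŁHG+24] | $24$ | polynomial | $2$ | adaptive |
| [FS25, GS26a] | $50$ | $O(n\log n)$ | $1$ | adaptive |
| [GS26a] | $108$ | $O(k\log^3n)$ | $O(1)$ | adaptive |
| **Theorem 1.3** | $40$ | $O(n\log k)$ | $1$ | adaptive |
| **Theorem 1.4** | $48$ | $O(k\log^2n)$ | $1$ | adaptive |

#### 1.2.1 Further Remarks

**Optimality.** In Theorem 1.4 the recourse is optimal, and the update time is within $O(\log^2n)$ of optimal. For some values of $k$, randomization is necessary [BEF+23, Theorem 3]. We do not claim that $48$ is optimal. The smaller ratios in the first three rows of the table come with weaker guarantees elsewhere.

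**A Monte Carlo version.** The time bound can be exceeded only after a sampling step fails, and the algorithm detects such failures. It may therefore give up at the first failure and from then on replace deleted centers arbitrarily. The time and recourse bounds then always hold, and the ratio holds with high probability throughout any polynomially long update sequence. This is the form of guarantee in Theorem 1.1.

### 1.3 Structure of the Paper

Section 2 explains the ideas and their origins, and Section 3 fixes the model. Section 4 proves Theorem 1.2. Section 5 describes and analyzes the maintenance of the centers. Section 6 bounds the running time and proves Theorems 1.3 and 1.4.

## 2 Technical Overview

### 2.1 Maintaining Centers with One Swap

With recourse $1$, the adversary can force the only available swap at every step, which leaves none for rebuilding a sparsifier. We therefore let the centers be arbitrary points of $P$. We use a partition into $\tilde O(k)$ *cells* only to search for new centers, and each center is responsible for a union of cells.

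**The obstacle.** A new partition may cut across the old clusters. Switching to it costs no swap, but it can enlarge the clusters by the diameter of a cell, and these errors can add up. If we never switch, inserted points accumulate as singleton cells and the algorithm becomes slow.

**The remedy.** We work with a frozen copy of the partition and replace it only when a direct test shows that this is safe. The centers are kept well separated at a scale $L$. We prove that the test succeeds whenever it is needed.

- *When the scale decreases,* all points we can see are close to the centers. These include the separated witnesses of Theorem 1.2. By a packing argument, the fresh cells are small.
- *When insertions accumulate,* we use the fact that every insertion adds a far center and evicts one of two close centers. Unless the partition is replaced, $O(k)$ insertions raise the scale by any desired constant factor. Many current witnesses predate these insertions, so their separation is bounded in terms of the old scale. The fresh cells are then tiny at the new scale.

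Thus the frozen partition never gains more than $O(k)$ cells.

Several local steps come from earlier work. Merging close centers goes back to the doubling algorithm [CCFM97]. Zombie centers, and the choice between shifting and reassigning, are due to [FS25]. Following just one blocking center per point, found with a heap, is due to [GS26a]. We apply these steps to cells. The frozen partition, its replacement rule, and the two stages per scale that lower the ratio are new.

### 2.2 Maintaining the Partition

We follow the successive sampling of Mettu and Plaxton [MP04]: cover half of the points and recurse on the rest. It was made dynamic in [BCLP23], and [GS26a] rebuilds its levels in the background, as we do.

To obtain witnesses, we cut the points into random blocks and run Gonzalez's algorithm on *every* block. The block with the smallest radius covers half of the points, by the sample compression argument of Littlestone and Warmuth [LW86]. Every block supplies a set that is separated at this radius. These sets are disjoint, so destroying all of them takes linearly many deletions.

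## 3 Preliminaries

The metric space $(\mathcal X,\operatorname{dist})$ is fixed, and distinct points have positive distance. The following operations take constant time: arithmetic, drawing a random index, and evaluating the distance between two points seen so far, including deleted ones.

The set $P$ starts empty, and the bound $n>k$ is known. We write $P_t$ for the point set after update $t$, with $P_t=\emptyset$ for $t\le0$. A reinserted point counts as a new point. Points currently in $P$ are *live*. We write $\log x$ for $\log_2\max(x,2)$. "With high probability" means with probability at least $1-n^{-a}$, for an arbitrary fixed $a\ge1$.

Let $\operatorname{cost}(S)=\max_{p\in P}\operatorname{dist}(p,S)$, where $\operatorname{dist}(p,\emptyset)=\infty$. Let $R^*$ be the minimum cost of a set of at most $k$ centers. An update has *recourse at most $1$* if at most one point enters $S$ and at most one leaves it.

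Let $\operatorname{Ball}[U,A,r]=\{p\in U:\operatorname{dist}(p,A)\le r\}$. Let $\operatorname{sep}(A)$ be the smallest distance between distinct points of $A$, or $\infty$ if $|A|\le1$. The set $A$ is *$r$-separated* if $\operatorname{sep}(A)\ge r$.

**Observation 3.1.** *If $W$ is $r$-separated and $|W|>|A|\ge1$, then some $w\in W$ has $\operatorname{dist}(w,A)\ge r/2$.*

*Proof.* Two points of $W$ have the same nearest point in $A$. Apply the triangle inequality. ∎

Fix $K=50k+\lceil a\log n\rceil$.

**Definition 3.2 (summary).** A *summary* of $P$ is a triple $(\Pi,\delta,W)$. Here $\Pi$ partitions $P$ into *cells* of diameter at most $\delta$, and $W\subseteq P$ is a set of *witnesses*. If $\delta>0$, then $W$ must be $\delta/2$-separated and satisfy $|W|\ge K$.

Each cell has a *proxy*, which is an arbitrary live point in it. Empty cells are discarded.

## 4 Fully Dynamic Summary with Worst-Case Update Time

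### 4.1 A Single Round

Let $g=6K$. A *round* takes a fixed set $U$ with $|U|>96K$ and proceeds as follows.

1. Shuffle $U$ uniformly and cut off $\lfloor |U|/(8g)\rfloor$ disjoint *blocks* of $8g$ points.
2. In each block, select $g$ points by farthest-first traversal [Gon85]. That is, start anywhere and repeatedly add the point of the block farthest from those selected. Call the selected set the *net* of the block.
3. Let $G^*$ be a net of minimum separation, and let $\nu=\operatorname{sep}(G^*)$ be the *radius* of the round.
4. If $|\operatorname{Ball}[U,G^*,\nu]|<|U|/2$, the trial *fails* and we return to Step 1.
5. Otherwise, split this ball into cells according to the nearest point of $G^*$. The rest of $U$ is the *remainder*.

**Lemma 4.1.** *A round has the following properties.*

1. *It produces at most $g$ cells, each of diameter at most $2\nu$, and a remainder of size at most $|U|/2$.*
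2. *Every net is $\nu$-separated. After at most $|U|/32$ deletions, some net still has at least $3K$ points.*
3. *A trial takes $O(K|U|)$ time and fails with probability at most $|U|\,4^{-g}$.*

*Proof.* The first property and the separation of the nets hold by construction. There are at least $|U|/(96K)$ disjoint nets. Reducing one of them below $3K$ points takes more than $3K$ deletions, which proves the second property.

The traversals and the computation of the ball take $O(g|U|)$ time. It remains to bound the failure probability. For a set $G$ of $g$ points, write $H(G)=\operatorname{Ball}[U,G,\operatorname{sep}(G)]$. The selection distances in a farthest-first traversal are nonincreasing, and the last one equals the separation of the net. Hence a block with net $G$ is contained in $H(G)$.

Fix a block and $g$ of its positions, and condition on the set $G$ of points at these positions. The other $7g$ points of the block are drawn without replacement from $U\setminus G$. If $|H(G)|<|U|/2$, they all lie in $H(G)$ with probability at most $2^{-7g}$. By a union bound over the positions, the actual net of the block has $|H(G)|<|U|/2$ with probability at most
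$$\binom{8g}{g}2^{-7g}\le (e/16)^g\le4^{-g}.$$
A union bound over the blocks finishes the proof. ∎

### 4.2 Background Jobs

Let $T_i=2^iK$, and let $h\ge1$ be the smallest index with $T_h\ge n$. For each *level* $i\in\{0,\dots,h\}$ and each multiple $t$ of $T_i$ there is a *job* $(i,t)$. It runs during updates $t+1,\dots,t+T_i$. Jobs with $t\le0$ have empty output.

**Parents and chains.** For $i<h$, the *parent* of $(i,t)$ is $(i+1,t')$, where $t'$ is the multiple of $T_{i+1}$ in $\{t-2T_i,\,t-3T_i\}$. The parent of $(h,t)$ is $(h,t')$ with $t'=t-T_h$. In both cases the parent is complete by time $t$. The *chain* of a job consists of the job and its successive parents, ending at the first job of level $h$.

**The work of a job.** The input of $(i,t)$ consists of the points of $P_t$ that lie in the parent's remainder or were inserted after time $t'$. While more than $96T_i$ points remain, the job applies a round to them. What is left is the job's remainder. This computation ignores all updates after time $t$.

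A job of level $0$ performs two further steps.

- It turns its remainder into singleton cells.
- It finds the round of largest radius $\nu$ in its chain and sets $\delta=2\nu$. It then selects a net $W$ of that round with at least $3K$ live points. If the chain contains no round, it sets $\delta=0$ and $W=\emptyset$.

**The current summary.** At time $\tau$, the *current job* is the job $(0,t)$ with $t+K\le\tau<t+2K$. The partition $\Pi$ consists of the cells of its chain, restricted to live points, and one singleton for each live point inserted after time $t$. The value $\delta$ and the live part of $W$ are taken from this job.

### 4.3 Analysis

**Lemma 4.2.** *A job of level $h$ performs no round. Every other job $(i,t)$ has at most $195T_i$ input points and performs at most two rounds.*

*Proof.* By induction on $t$, the input and the remainder of $(h,t)$ both equal $P_t$, because $|P_t|\le T_h$. For $i<h$, the input has at most $96T_{i+1}+3T_i=195T_i$ points. Each round removes at least half of the remaining points. ∎

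**Lemma 4.3.** *The net $W$ can always be selected. At all times, $(\Pi,\delta,W)$ is a summary with $O(K\log n)$ cells.*

*Proof.* Consider the cells produced by rounds in the chain of $(i,t)$, restricted to $P_t$. Together with the remainder of $(i,t)$, they partition $P_t$. This is clear for $i=h$, and it passes from parent to child by the definition of the input. Hence $\Pi$ partitions $P$, and its cells have diameter at most $\delta$ by Lemma 4.1. There are at most $2gh+96K+2K$ cells.

Suppose that $(0,t)$ selects $W$ at time $\tau'\in(t,t+K]$, from a round of the job $(i,t_i)$. Then
$$\tau'-t_i\le K+3(T_0+\dots+T_{i-1})\le3T_i.$$
The input $U$ of that round is a subset of $P_{t_i}$ with $|U|>96T_i$. So at most $|U|/32$ of its points have been deleted, and Lemma 4.1 supplies the net. Fewer than $2K$ further updates occur before $(0,t)$ ceases to be current. Thus at least $K$ witnesses stay live, and they are $\delta/2$-separated. ∎

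#### Finishing the Proof of Theorem 1.2

We record the insertion and deletion time of every point and keep a log of recent insertions. A job $(i,t)$ can then form its input in $O(T_i)$ time.

After its rounds, the job copies its cells and nets into doubly linked lists, skipping points that are already deleted. Later deletions remove points from these lists immediately. The proxy of a completed cell is the head of its list. Each round also keeps a list of its nets that have at least $3K$ live points.

If no trial fails, the job performs $O(KT_i)$ work. We give it $\Theta(K)$ steps per update, enough to meet its deadline. If a trial fails, any excess work is done at the deadline, so correctness is unaffected.

The calculation in Lemma 4.3 also shows that no running or current job needs $(i,t)$ after time $t+3T_i$. We then retire it, with one exception. Section 5 may *pin* one chain at a time, and the lists of a pinned chain continue to be maintained.

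Thus a constant number of reusable buffers per level holds all stored jobs. Each point keeps $O(1)$ list handles per buffer, tagged by job so that stale handles are ignored. An insertion initializes $O(\log n)$ handles, and a deletion touches $O(\log n)$ lists.

An update therefore takes $O(K\log n)$ time, unless one of the $h+1$ running jobs has a failed trial. The input of a round is fixed before its random bits are drawn, so Lemma 4.1 applies whatever the adversary observes. The failure probability is at most $2(h+1)\,n\,4^{-6K}\le n^{-a}$. Finally, Observation 3.1 applied to $W$ and an optimal solution gives $\delta\le4R^*$. ∎

## 5 Fully Dynamic $k$-Center Clustering with Recourse One

The algorithm in this section is deterministic. It only needs a summary $(\Pi,\delta,W)$ of the current point set, which may change arbitrarily from one update to the next. We use the constants
$$\gamma=1.3,\qquad b=3.6,\qquad s=4\gamma=5.2,\qquad u=b+s=8.8.$$

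### 5.1 State of the Algorithm

While $|P|\le k$, we keep $S=P$. Otherwise we maintain the following.

- A set $S\subseteq P$ of centers, with $|S|=k$ between updates. Each center is labeled *regular*, *hub*, or *zombie*.
- A *working partition* $\Phi$ of $P$. It is occasionally replaced by $\Pi$, and we call this an *adoption*. Between adoptions, deleted points leave their cells and inserted points become singleton cells.
- An assignment of the cells of $\Phi$ to centers. The *cluster* $C(c)$ is the union of the cells assigned to $c$. It need not contain $c$. Its radius is $\operatorname{rad}(c)=\max_{p\in C(c)}\operatorname{dist}(p,c)$, or $0$ if it is empty.
- A *scale* $L>0$ and a *stage*, which determine three quantities:

| | separation $\lambda$ | merge distance $\theta$ | radius bound $\rho$ |
|---|---|---|---|
| stage 1 | $L$ | $\gamma L$ | $uL$ |
| stage 2 | $\gamma L$ | $bL$ | $(u+\gamma)L$ |

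**Invariants.**

- **(I1)** The set $S$ is $\lambda$-separated, and the set of hubs is $\theta$-separated.
- **(I2)** Every cell of $\Phi$ has diameter at most $sL$.
- **(I3)** Regular centers have radius at most $\rho$, and hubs have radius at most $\rho+\theta$.
- **(I4)** Every zombie $z$ is at distance at least $bL$ from all other centers. Moreover, $\operatorname{diam}C(z)\le2(\rho+\theta)$ and $\operatorname{rad}(z)\le2(\rho+\theta)+bL$.

By (I3) and (I4), every center $c$ satisfies
$$\operatorname{diam}C(c)\le2(\rho+\theta),\qquad
\operatorname{rad}(c)\le2(\rho+\theta)+bL=\begin{cases}23.8\,L&\text{in stage 1,}\\31\,L&\text{in stage 2.}\end{cases}\tag{1}$$

### 5.2 Point Updates

Each update is first applied to the summary and to $\Phi$. If $|P|>k$ both before and after it, there are three cases.

- **A non-center is deleted.** Nothing more is done.
- **A center $c$ is deleted.** Remove $c$ from $S$ and call $\mathsf{AddCenter}(C(c))$.
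- **A point $p$ is inserted.** Call $\mathsf{AddCenter}(\{p\})$ and then $\mathsf{EvictCenter}()$.

When $|P|$ grows from $k$ to $k+1$, we set $S=P$ and call $\mathsf{Restart}(\operatorname{sep}(S))$ followed by $\mathsf{EvictCenter}()$. The three procedures are as follows.

**Procedure $\mathsf{Restart}(L')$.**

1. Set $L\gets L'$, enter stage 1, and label all centers regular.
2. Say that the summary *fits* if $\delta\le sL'$ and $\operatorname{dist}(q,S)+\delta\le uL'$ for every proxy $q$ of $\Pi$.
3. If it fits, adopt $\Phi\gets\Pi$ and assign each cell to the center nearest to its proxy. Otherwise keep $\Phi$ and its assignment.

**Procedure $\mathsf{AddCenter}(C_0)$.** The argument $C_0$ is the union of the cells that have no center. Let $Q$ consist of $W$ and the proxies of both $\Phi$ and $\Pi$. Choose $q\in Q$ maximizing $D=\operatorname{dist}(q,S)$.

- **Case 1: $D<bL$.** Add $q$ to $S$. Assign each cell of $\Phi$ to the center nearest to its proxy, and call $\mathsf{Restart}(\min(\lambda,D))$.

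- **Case 2: $D\ge bL$.** A cell of $\Phi$ is *free* if its proxy is at distance at least $bL$ from $S$. Otherwise, a fixed center nearest to the proxy is the cell's *blocker*. Run a breadth-first search that starts by scanning the cells of $C_0$. Whenever the blocker of a scanned cell is an unvisited zombie, visit that zombie and queue the cells of its cluster.

  - **Case 2a: a free cell is found.** The search gives distinct zombies $z_1,\dots,z_m$, where $m\ge0$, with clusters $C_1,\dots,C_m$. For $i<m$, the zombie $z_{i+1}$ blocks a cell of $C_i$, and $C_m$ contains the free cell. Add the proxy $z_{m+1}$ of that cell to $S$ as a zombie. For $i=0,\dots,m$, make $C_i$ the cluster of $z_{i+1}$.
  - **Case 2b: no free cell is found.** Assign every scanned cell to its blocker, and label all visited zombies regular. Add $q$ to $S$ as a regular center with an empty cluster.

**Procedure $\mathsf{EvictCenter}()$.** Here $|S|=k+1$. Let $\sigma=\operatorname{sep}(S)$.

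1. If $\sigma\ge bL$, call $\mathsf{Restart}(\sigma)$. Otherwise, if the stage is 1 and $\sigma\ge\gamma L$, enter stage 2 and label all hubs regular.
2. If a non-hub center $c$ and a hub $y$ satisfy $\operatorname{dist}(c,y)<\theta$, choose them. Otherwise choose a closest pair $c,y$ in $S$ and label $y$ a hub.
3. Assign the cells of $c$ to $y$ and remove $c$ from $S$. We call this step an *eviction*.

### 5.3 Analysis

#### 5.3.1 Preserving the Invariants

**Observation 5.1.** *Suppose that $S$ is $L'$-separated and that one of the following holds when $\mathsf{Restart}(L')$ is called.*

1. *The summary fits.*
2. *We have $L'\ge L$, (I2) holds, all cells are assigned, and all radii are at most $uL'$.*

*Then the invariants hold after the call.*

*Proof.* There are no hubs or zombies afterwards, so (I1) and (I4) hold. If the summary fits, the definition of fitting gives (I2) and (I3). Otherwise the second condition gives them. ∎

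The invariants hold after the call to $\mathsf{Restart}$ made when $|P|$ grows to $k+1$. Indeed, $|P|<K$ forces $\delta=0$, and $S=P$, so the summary fits. In particular, this call is an adoption.

Deleting a point cannot violate any of the inequalities in (I1)–(I4). Neither can creating an unassigned singleton cell. It remains to check the other two procedures.

**Lemma 5.2.** *$\mathsf{AddCenter}$ adds exactly one point to $S$, leaves all cells assigned, and preserves the invariants. If Case 1 applies with $D<\gamma\lambda$, an adoption takes place.*

*Proof.* We first show that $D>0$, so that $q\notin S$. If $\delta=0$, then $Q=P$ and $|P|>k\ge|S|$. If $\delta>0$, then $|Q|\ge|W|\ge K>|S|$.

*Case 1.* Put $L'=\min(\lambda,D)$. The set $S\cup\{q\}$ is $L'$-separated.

Suppose that $D<\gamma\lambda$, so $D\le\gamma L'$. If $\delta>0$, apply Observation 3.1 to $W$ and the centers before the addition. This gives $D\ge\delta/4$, which also holds if $\delta=0$. Therefore
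$$\delta\le4\gamma L'=sL'\qquad\text{and}\qquad D+\delta\le(\gamma+s)L'\le uL'.\tag{2}$$
All proxies of $\Pi$ are within distance $D$ of $S$, so the summary fits.

Suppose instead that $D\ge\gamma\lambda$. Then $L'=\lambda\ge L$, and after the reassignment every radius is at most $D+sL\le uL'$. In both situations Observation 5.1 applies.

*Case 2.* The new center is at distance at least $bL\ge\lambda$ from all others and is not a hub. Hence (I1) and the separation of zombies are preserved. Invariant (I2) is unaffected.

In Case 2a, every $C_i$ has diameter at most $2(\rho+\theta)$ by (1). This includes $C_0$, which is a singleton or a subset of a former cluster. The center $z_{i+1}$ is within distance $bL$ of a proxy in $C_i$. Its new radius is thus at most $2(\rho+\theta)+bL$. All of $z_1,\dots,z_{m+1}$ are zombies and no other cluster changes, so (I3) and (I4) hold.

In Case 2b, every point of a scanned cell is within distance $bL+sL=uL\le\rho$ of the cell's blocker. Regular centers and hubs therefore keep their bounds. All former cells of a visited zombie were scanned. Its new cluster thus contains only cells that it blocks, and it qualifies as regular. An unvisited zombie blocks no scanned cell, so its cluster is unchanged. ∎

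**Lemma 5.3.** *$\mathsf{EvictCenter}$ preserves the invariants. The evicted center is at distance less than $\theta$ from another center.*

*Proof.* If $\sigma\ge bL$, then (1) bounds every radius by
$$31L\le 31.68L=ubL\le u\sigma,\tag{3}$$
so Observation 5.1 applies.

If Step 1 enters stage 2, then $S$ is $\gamma L$-separated. The former hubs have radius at most $(u+\gamma)L$, which is the new $\rho$. The other radius and diameter bounds only become weaker.

In all cases, the invariants and $\sigma<\theta$ hold after Step 1. So the pair chosen in Step 2 has $\operatorname{dist}(c,y)<\theta\le bL$. By (I4), neither point is a zombie.

Suppose that Step 2 takes a closest pair. The two points cannot both be hubs, by (I1). Nor can exactly one be a hub, since the first alternative would then apply. For the same reason, $y$ is at distance at least $\theta$ from every existing hub. Labeling it a hub thus preserves (I1).

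Under either alternative, $c$ is regular. Its points lie within distance $\rho+\theta$ of the hub $y$, which gives (I3). ∎

#### 5.3.2 Approximation Ratio and Recourse

**Lemma 5.4.** *Every update has recourse at most $1$, and afterwards $\operatorname{cost}(S)\le48R^*$.*

*Proof.* Each case of Section 5.2 adds at most one center and removes at most one. When $|P|$ drops from $k+1$ to $k$, only the single non-center can enter $S$, and only the deleted point can leave. For smaller point sets the claim is immediate.

For the ratio, assume $|P|>k$. Let $r=\operatorname{cost}(S)$ be attained at $p$. Since $23.8\le24$ and $31\le24\gamma$, inequality (1) gives $r\le24\lambda$. The $k+1$ points of $S\cup\{p\}$ therefore have pairwise distances at least $\min(\lambda,r)\ge r/24$. Observation 3.1 gives $R^*\ge r/48$. ∎

#### 5.3.3 Size of the Working Partition

Fix an adoption. Consider the time until the next adoption, or until $|P|$ drops to $k$. Split this time into *phases*, which are maximal intervals during which $L$ is constant.

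**Lemma 5.5.** *The scale grows by a factor of at least $\gamma$ from each phase to the next. Each phase contains at most $2k$ evictions.*

*Proof.* By Lemma 5.2, a call $\mathsf{Restart}(L')$ that does not adopt is of one of three kinds.

1. It comes from $\mathsf{EvictCenter}$, and $L'\ge bL$.
2. It comes from $\mathsf{AddCenter}$ in stage 2, and $L'=\gamma L$.
3. It comes from $\mathsf{AddCenter}$ in stage 1, with $D\ge\gamma L=\theta$ and $L'=L$.

The first two kinds start a new phase with scale at least $\gamma L$. The third changes neither the scale nor the stage. Hence a phase consists of one interval in stage 1, followed by at most one interval in stage 2.

Within such an interval, $\theta$ is fixed. Call a center *crowded* if another center lies at distance less than $\theta$. Between two evictions of the interval, every addition occurs in Case 2 or comes with a restart of the third kind. The new center is then at distance at least $\theta$ from all others, so no center becomes crowded. Deletions cannot make a center crowded either.

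By Lemma 5.3, each eviction removes a crowded center. The number of crowded centers just before an eviction therefore decreases strictly from one eviction to the next. It lies between $2$ and $k+1$, so the interval has at most $k$ evictions. ∎

**Lemma 5.6.** *Whenever $|P|>k$, at most $42k+1$ points have been inserted since the last adoption.*

*Proof.* Every insertion ends with an eviction. By Lemma 5.5, it suffices to show that there are at most $21$ phases. The extra $1$ accounts for an insertion that is still being processed.

Let $P^0$ and $L_0$ be the point set and the scale just after the adoption. At that moment, all of $P^0$ lay within distance $uL_0$ of a set of at most $k+1$ centers.

Suppose that a call $\mathsf{Restart}(L')$ starts a 22nd phase, and hence does not adopt. Then $L'\ge\gamma^{21}L_0>247L_0$, and at most $42k+1$ points have been inserted since the adoption. We show that the summary $(\Pi,\delta,W)$ at this call fits, which is a contradiction.

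If $\delta>0$, then
$$|W\cap P^0|\ge50k-(42k+1)>k+1.$$
Observation 3.1, applied to $W\cap P^0$ and the centers at the adoption, gives $\delta/4\le uL_0$. So, whether or not $\delta$ is positive,
$$\delta\le35.2\,L_0<0.15\,L'\le sL'.$$

Now let $q$ be a proxy of $\Pi$, and let $L$ be the scale before the call. If the call comes from $\mathsf{AddCenter}$, then $\operatorname{dist}(q,S)\le D<bL\le3.6L'$. If it comes from $\mathsf{EvictCenter}$, then (1) gives
$$\operatorname{dist}(q,S)\le31L\le\tfrac{31}{3.6}L'<8.62\,L'.$$
In both cases $\operatorname{dist}(q,S)+\delta<8.77L'<uL'$, so the summary fits. ∎

## 6 Putting Everything Together

*Proof of Theorem 1.4.* Run the algorithm of Section 5 with the summary of Section 4. Lemmas 4.3 and 5.4 give the ratio and the recourse on every execution. It remains to bound the time.

**The working partition.** An adoption pins the chain of the current job and releases the previously pinned chain. No cell is copied. The partition $\Phi$ consists of the cells of the pinned chain and the singletons inserted after the start of its level-$0$ job. By Lemmas 4.3 and 5.6, it always has $O(K\log n)$ cells.

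**Distances to centers.** Call a point *tracked* if it is one of the following:

- a center;
- the proxy of a completed cell of a stored job;
- a witness selected by a stored job;
- an inserted singleton of $\Pi$ or $\Phi$.

There are $O(K\log n)$ tracked points. Each tracked point $q$ has a binary heap of its distances to $S\setminus\{q\}$, with a handle for each center. Such a heap is built in $O(k)$ time.

A job builds the heaps of its $O(K)$ proxies and witnesses one at a time, and each heap is maintained from the moment it is built. This adds $O(Kk)$ work to the job, which is within its $O(KT_i)$ budget. All heaps are thus ready when the job's cells enter $\Pi$.

An insertion requires one new heap. A deletion changes the proxies of $O(\log n)$ stored cells, which costs $O(k\log n)$ time. Retiring a job stops the tracking of $O(K)$ points. Finally, adding or removing a center takes one operation on each heap. This happens at most twice per update and costs $O(K\log n\log k)$ time.

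**The procedures.** The heaps give the nearest center of any point in $Q$ in constant time. They also give a closest pair of centers in $O(k)$ time. After bucketing the cells of $\Phi$ by center, the search in $\mathsf{AddCenter}$ scans each cell at most once. Choosing $q$, testing whether the summary fits, and reassigning cells each take a linear scan.

For Step 2 of $\mathsf{EvictCenter}$, each center keeps a count of the other hubs at distance less than $\theta$. Creating or deleting a hub, or adding a center, updates the counts in $O(k)$ time. The value $\theta$ changes only when all hubs are relabeled, and we then reset the counts. Given a non-hub with a positive count, a scan of $S$ finds the hub $y$.

Apart from heap updates, the procedures thus take $O(K\log n)$ time. By Theorem 1.2, the total is $O(K\log n\log k)$ with high probability. Since $(k+\log n)\log k=O(k\log n)$, this is $O(k\log^2n)$. ∎

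*Proof of Theorem 1.3.* Run the algorithm of Section 5 with the partition into singletons, $\delta=0$, and $W=\emptyset$. Use the constants
$$\gamma=1.6,\qquad b=u=5.6,\qquad s=0.$$
We still have $u=b+s$. The proofs up to Lemma 5.4 use the identity $s=4\gamma$ only in (2), where $\delta\le sL'$ is now trivial.

The two radius bounds in (1) become $20L$ and $31.2L$. Inequality (3) becomes $31.2L\le31.36L=ubL$, so the invariants are preserved. Since $31.2\le20\gamma$, the cost is at most $20\lambda$. The proof of Lemma 5.4 then gives ratio $40$ and recourse $1$.

Lemmas 5.5 and 5.6 are not needed here, because $\Phi$ has at most $n$ cells. Keeping a heap for every point gives worst-case update time $O(n\log k)$. ∎

## References

- **[BCF+25]** S. Bhattacharya, M. Costa, E. Farokhnejad, S. Lattanzi, N. Parotsidis. Almost optimal fully dynamic $k$-center clustering with recourse. ICML 2025.
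- **[BCLP23]** S. Bhattacharya, M. Costa, S. Lattanzi, N. Parotsidis. Fully dynamic $k$-clustering in $\tilde O(k)$ update time. NeurIPS 2023.
- **[BEF+23]** M. Bateni, H. Esfandiari, H. Fichtenberger, M. Henzinger, R. Jayaram, V. Mirrokni, A. Wiese. Optimal fully dynamic $k$-center clustering for adaptive and oblivious adversaries. SODA 2023.
- **[CCFM97]** M. Charikar, C. Chekuri, T. Feder, R. Motwani. Incremental clustering and dynamic information retrieval. STOC 1997.
- **[Fan26]** C. Fan. Dynamic $k$-median with worst-case update time and recourse. arXiv:2611.17296, 2026.
- **[FS25]** S. Forster, A. Skarlatos. Dynamic consistent $k$-center clustering with optimal recourse. SODA 2025.
- **[Gon85]** T. Gonzalez. Clustering to minimize the maximum intercluster distance. Theoretical Computer Science, 1985.
- **[GS26a]** M. Grilnberger, A. Skarlatos. Adaptive fully dynamic $k$-center clustering with (near-)optimal worst-case guarantees. arXiv:2604.01726, 2026.
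- **[GS26b]** M. Grilnberger, A. Skarlatos. Incremental consistent $k$-center clustering. APPROX/RANDOM 2026.
- **[HN79]** W.-L. Hsu, G. Nemhauser. Easy and hard bottleneck location problems. Discrete Applied Mathematics, 1979.
- **[HS86]** D. Hochbaum, D. Shmoys. A unified approach to approximation algorithms for bottleneck problems. Journal of the ACM, 1986.
- **[ŁHG+24]** J. Łącki ⓡ B. Haeupler ⓡ C. Grunau ⓡ V. Rozhoň ⓡ R. Jayaram. Fully dynamic consistent $k$-center clustering. SODA 2024.
- **[LV17]** S. Lattanzi, S. Vassilvitskii. Consistent $k$-clustering. ICML 2017.
- **[LW86]** N. Littlestone, M. Warmuth. Relating data compression and learnability. Manuscript, 1986.
- **[MP04]** R. Mettu, C. G. Plaxton. Optimal time bounds for approximate clustering. Machine Learning, 2004.
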